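# Stable limits and domains of attraction for supercritical branching processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a stable limit theorem for the fluctuations of general supercritical branching processes with infinite variance. It covers non-local branching Markov processes and Crump–Mode–Jagers processes, arbitrary regularly varying tails, complex eigenvalues and Jordan blocks. It proves the two conjectures of Marks and Miłoś and settles the critical case they left open. For spatially homogeneous branching we then drop regular variation. For every non-constant offspring law satisfying the $L\log L$ condition, we give a necessary and sufficient condition for a limit law to exist.

## 1. Introduction

### Known results

Consider a branching population growing like $e^{\lambda t}$. With finite variance, its fluctuations depend on the position of the mean spectrum relative to the line $\operatorname{Re}z=\lambda/2$. This is known for finitely many types [15, 3, 14], for branching Markov processes [1, 19, 5, 6], and for Crump–Mode–Jagers (CMJ) processes [11, 16].

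Much less is known with infinite variance. Heyde [9] obtained stable limits for the Galton–Watson martingale, Asmussen [2] obtained almost sure rates, and [10] treats Biggins' martingales. To my knowledge, the full picture, with $\lambda/2$ replaced by $\lambda/\alpha$, has been established only for Ornstein–Uhlenbeck (OU) motion:

- Marks and Miłoś [17] treat the offspring generating function $ms-(m-1)+(m-1)(1-s)^{\alpha}$.
- Ren, Song, Sun and Zhao [18] treat super-OU processes whose Lévy measure is stable up to a polynomially smaller error. They also obtain the stable fluctuations around the martingale limits.

Marks and Miłoś conjectured that their results extend to other strongly mixing motions. They also conjectured that, away from criticality, the results survive a slowly varying factor in the offspring tail. They left the critical case open, observing that it might fall into either regime.

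### New results

**Theorem 2** is a stable limit theorem for general branching processes on a general type space. It includes the critical line, with any slowly varying factor.

For example, take OU motion with drift $\mu$, and an offspring number $N$ whose tail is regularly varying with index $-\alpha\in(-2,-1)$. Let $f$ have polynomial growth and lowest Hermite degree $n\ge1$. Put $\rho=\lambda-n\mu$, and let $X_t(f)$ be the sum of $f$ over the particles. Theorem 2 gives the following.

| Case | Quantity with a mixed $\alpha$-stable limit | Normalisation |
|---|---|---|
| $\rho<\lambda/\alpha$ | $X_t(f)/b_t$ | $e^{\lambda t}P(N>b_t)\to c$ |
| $\rho=\lambda/\alpha$, $EN^\alpha=\infty$ | $X_t(f)/b_t$ | $b_t^\alpha\sim ce^{\lambda t}E[N^\alpha;N\le b_t]$ |
| $\rho=\lambda/\alpha$, $EN^\alpha<\infty$ | $(X_t(f)-e^{\rho t}H)/b_t$, with $H$ a martingale limit | $b_t^\alpha\sim ce^{\lambda t}E[N^\alpha;N>b_t]$ |
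| $\rho>\lambda/\alpha$ | $X_t(f)$ minus finitely many martingale terms, over $b_t$ | one of the above |

**Theorem 4** solves the domain of attraction problem for homogeneous branching, with no regularity assumption on the tail. Either an exact moment condition holds and the martingale regime occurs, or $X_t(f)$ has a limit law precisely when an explicit i.i.d. sum has one. This gives stable limits for some offspring laws that belong to no domain of attraction, and Cauchy limits for others.

Both rest on **Theorem 1**, an approximation by infinitely divisible laws that needs only ergodicity of the mean and an $L\log L$ condition.

## 2. Statements

### 2.1 General branching processes

We use the framework of Jagers [12]. Time runs in $\mathbb T=\mathbb R$ or $\mathbb Z$, and $ds$ denotes Lebesgue or counting measure. Types lie in a standard Borel space $\mathsf X$.

An individual of type $x$ has a random life with law $P_x$. The life determines a point measure $\xi(d\tau,dy)$, which lists the ages $\tau\ge0$ at which children are born and their types $y$. Given their types, individuals live independently. Individual $u$ has birth time $S_u$ and type $x_u$.

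Write $\mathbb P_x$ for the law of the process with one ancestor of type $x$ born at time $0$. Fix $x_0$ and put $\mathbb P=\mathbb P_{x_0}$. The mean birth measure is $\nu_x=\mathbb E_x\sum_u\delta_{(S_u,x_u)}$.

A *life variable* $A$ is a measurable function of a type and a life, and $A_u$ is its value for $u$. It is *centred* if $E_xA=0$ for all $x$. Families of life variables are assumed jointly measurable. Sums over $u$ follow a fixed enumeration of the Ulam–Harris labels in which parents precede children. Individuals who are never born contribute zero.

Fix weights $U,V:\mathsf X\to[1,\infty)$ and a reference variable $N\ge0$ with $0<EN<\infty$. In examples, $N$ is the family size. Define
$$\Phi(y)=\begin{cases}|y|^2,&|y|\le1,\\ 2|y|-1,&|y|>1,\end{cases}\qquad G(v)=E\Phi(vN),$$
$$\|A\|=\inf\{c>0:\ E_x\Phi(vA/c)\le U(x)G(v)\text{ for all }x\text{ and all }v>0\}.$$
Since $\Phi$ is convex, $\|\cdot\|$ is a seminorm where it is finite. Put
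$$R_\theta=V(x)+\int e^{-\theta\tau}V(y)\,\xi(d\tau,dy).$$
The letters $c,C$ denote positive constants that may change. We use two assumptions.

**(E)** There are $\lambda>0$, a function $h\ge0$ and a probability $\pi$ with $\pi(U)<\infty$ such that, for each $x$:

- $U$ is $\nu_x$-integrable over bounded time intervals;
- $\nu_x([0,t]\times\mathsf X)\le CV(x)e^{\lambda t}$ for $t\ge0$, with $C$ independent of $x$;
- $\sup_{g\in\mathcal C_t}e^{-\lambda t}|\nu_x(g)-h(x)I(g)|\to0$ as $t\to\infty$.

Here
$$I(g)=\int_0^\infty e^{\lambda s}\pi(g(s,\cdot))\,ds,\qquad \mathcal C_t=\{g:\ |g(s,y)|\le U(y)1_{[t,t+1)}(s)\}.$$

**(L)** $\|R_\lambda\|<\infty$ and $E[N\log^+N]<\infty$.

**Theorem 1.** *Assume (E) and (L).*

*(a) There is $W\ge0$ with $\mathbb EW=h(x_0)$ such that*
$$\sup_{g\in\mathcal C_t}e^{-\lambda t}\,\mathbb E\Big|\sum_ug(S_u,x_u)-WI(g)\Big|\to0.$$

*(b) Let $\chi_n(s)$, $s\ge0$, be real life variables such that each series $\Sigma_n=\sum_u\chi_{n,u}(S_u)$ converges in probability. Put $\psi_n(s,x)=E_xe^{i\chi_n(s)}-1$. Suppose that*
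$$|\psi_n(s,x)|\le U(x)e^{-\lambda j}\gamma_n(j)\qquad(j\le s<j+1,\ j=0,1,\dots),$$
*where $\sup_n\sum_j\gamma_n(j)<\infty$ and $\gamma_n(j)\to0$ for each $j$. Then, for every event $B$,*
$$\mathbb E[1_Be^{i\Sigma_n}]-\mathbb E[1_Be^{WI(\psi_n)}]\to0.$$

### 2.2 The stable limit theorem

Let $\varphi(t)$ be real life variables vanishing for $t<0$. Put
$$Z_t=\sum_u\varphi_u(t-S_u),\qquad M(t,x)=\mathbb E_xZ_t.$$

**(S1)** $G$ is regularly varying at $0$ with index $\alpha\in(1,2]$. For some $\theta\in[0,\lambda/\alpha)$, we have $\|R_\theta\|<\infty$ and $\|\varphi(t)\|\le Ce^{\theta t}$.

The first requirement holds whenever $N$ is attracted to an $\alpha$-stable law. Indeed, Karamata's theorem gives $G(v)\sim cP(N>1/v)$ for $\alpha<2$, and $G(v)\sim v^2E[N^2;N\le1/v]$ for $\alpha=2$. Note that (S1) implies (L).

**(S2)** There is a finite set $\Lambda\subset\{\operatorname{Re}z\ge\lambda/\alpha\}$ such that, for $t\ge0$,
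$$M(t,x)=\sum_{z\in\Lambda}M_z(t,x)+O(e^{\theta t}V(x)),\qquad M_z(t,x)=e^{zt}\sum_l a_{z,l}(x)t^l.$$
The inner sums are finite and $|a_{z,l}|\le CV$. If $\mathbb T=\mathbb Z$, the exponents are distinct modulo $2\pi i$.

For $t\in\mathbb T$ define
$$D(t)=\varphi(t)+\int M(t-\tau,y)\,\xi(d\tau,dy)-M(t,x),$$
$$D_z(t)=\int M_z(t-\tau,y)\,\xi(d\tau,dy)-M_z(t,x)=:e^{zt}\sum_lA_{z,l}t^l.$$
Thus $D(t)$ is the change in the predicted value of $Z_t$ when the ancestor's life is revealed. Let $\mathcal A$ be the real span of all $D(t)$, $\operatorname{Re}A_{z,l}$ and $\operatorname{Im}A_{z,l}$. Write $e_*(y)=e^{iy}-1-iy$.

**(S3)** For each $A\in\mathcal A$, the limit $\Psi(A)=\lim_{v\downarrow0}E_\pi e_*(vA)/G(v)$ exists.

This is the classical domain of attraction condition for i.i.d. copies of one life. It is automatic if $EN^2<\infty$.

Let $\Lambda_+$ and $\Lambda_0$ be the parts of $\Lambda$ with $\operatorname{Re}z>\lambda/\alpha$ and $\operatorname{Re}z=\lambda/\alpha$. Put $\chi(r)=D(r)-\sum_{z\in\Lambda_+}D_z(r)$.

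*Non-critical case, $\Lambda_0=\emptyset$.* Define $b_t$ and $\Theta$ by
$$e^{\lambda t}G(1/b_t)=1,\qquad \Theta(w)=\int_{\mathbb T}e^{-\lambda r}\Psi(w\chi(r))\,dr.$$

*Critical case, $\Lambda_0\ne\emptyset$.* Let $d$ be the highest power of $t$ in the $M_z$ with $z\in\Lambda_0$. Set $k=0$ if $\alpha=2$, and otherwise
$$k=\#\{j\in\{0,\dots,d\}:\ E[N^\alpha\log^{\alpha j}(2+N)]<\infty\}.$$
Put
$$K(t,s)=(t-s)^d1_{s\le t}-\sum_{j<k}\binom djt^{d-j}(-s)^j,\qquad A(r)=\sum_{z\in\Lambda_0}e^{ir\operatorname{Im}z}A_{z,d}.$$
Define $b_t$ and $\Theta$ by
$$\int_0^\infty e^{\lambda s}G\Big(\frac{e^{\lambda(t-s)/\alpha}|K(t,s)|}{b_t}\Big)ds=1,\qquad \Theta(w)=\lim_{T\to\infty}\frac1T\int_0^T\Psi\big((-1)^kwA(r)\big)\,dr.\tag{2.1}$$

**Theorem 2.** *Assume (E) and (S1)–(S3). There is a finite sum $H(t)=\sum H_{z,l}\,t^le^{zt}$, whose coefficients are limits of $L^1$-convergent martingales, such that $\mathbb E|Z_t-H(t)|=O(b_t)$ and*
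$$\mathbb E\big[1_Be^{iw(Z_t-H(t))/b_t}\big]\to\mathbb E\big[1_Be^{W\Theta(w)}\big]$$
*for all real $w$ and all events $B$. The sum $H$ contains only terms with $z\in\Lambda_+$, and terms with $z\in\Lambda_0$ and $l>d-k$.*

*The function $e^\Theta$ is the characteristic function of a strictly $\alpha$-stable variable $\mathcal S$, possibly zero. Hence $(Z_t-H(t))/b_t\to W^{1/\alpha}\mathcal S$ in law, with $\mathcal S$ independent of $W$.*

### 2.3 Homogeneous branching

In the *homogeneous model*, particles move as a conservative, jointly measurable Markov process $\eta$ with semigroup $\Pi_t$ and invariant probability $\pi$. After an exponential time $\zeta$ of rate $a$, a particle is replaced by $N$ particles at its position. Let $m=EN>1$, $\lambda=a(m-1)$ and $T_t=e^{\lambda t}\Pi_t$. We assume:

**(M)** For some $V\ge1$, we have $\sup_t\Pi_tV^2\le CV^2$, and $\Pi_t(x,\cdot)\to\pi$ in $V^2$-weighted total variation for each $x$.

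**Corollary 3.** *Assume (M). Let $N$ have infinite variance and be attracted to an $\alpha$-stable law, $1<\alpha\le2$. Suppose that $|f|\le CV$ and that $T_tf$ has an expansion (S2) for some $\theta<\lambda/\alpha$. Then Theorem 2 holds for $X_t(f)$, with $W=am\lim e^{-\lambda t}X_t(1)$. In the non-critical and critical cases respectively,*
$$\Theta(w)=c\int_{\mathbb R}e^{-\lambda r}\pi\big((-iwf_r)^\alpha\big)dr,\qquad \Theta(w)=c\lim_{T\to\infty}\frac1T\int_0^T\pi\big((-iwg_r)^\alpha\big)dr.$$
*Here $c>0$ depends only on $\alpha$ and $m$, and*
$$f_r=1_{r\ge0}T_rf-\sum_{z\in\Lambda_+}M_z(r,\cdot),\qquad g_r=(-1)^k\sum_{z\in\Lambda_0}e^{ir\operatorname{Im}z}a_{z,d}.$$

Since $\operatorname{Re}(-iy)^\alpha=|y|^\alpha\cos(\pi\alpha/2)$, the variable $\mathcal S$ is non-degenerate unless these functions vanish almost everywhere.

In the small regime, (S2) is just the mixing bound $|\Pi_tf|\le Ce^{-\mu t}V$ with $\lambda-\mu<\lambda/\alpha$. For OU motion, (M) holds with any $V=(1+|x|)^n$. The Hermite expansion and the decay estimate in [17, §1.1] give (S2) for every $f$ of polynomial growth.

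Corollary 3 therefore gives both extensions conjectured in [17], and the critical case. (The proof of almost sure convergence in the large regime in [17] uses only moments of order below $\alpha$, so it needs no change.)

### 2.4 The domain of attraction problem

We now drop regular variation. Let $\beta(r)=(1+r)^de^{\rho r}$, with $d\ge0$ and $\rho<\lambda$, and assume
$$|T_rf|\le C\beta(r)V\quad(r\ge0),\qquad \pi(|T_rf|)\ge c\beta(r)\quad(r\text{ large}).\tag{2.2}$$
This forces $\pi(f)=0$. For OU motion it holds for every $f$ of polynomial growth with $\pi(f)=0<\pi(|f|)$.

Start one particle from $\pi$, and let $\tau$ be an independent exponential time of rate $\lambda$. Let $Y_1,Y_2,\dots$ be i.i.d. copies of
$$Y=D(\tau)=f(\eta_\tau)1_{\zeta>\tau}+N\,T_{\tau-\zeta}f(\eta_\zeta)1_{\zeta\le\tau}-T_\tau f(\eta_0).$$

**Theorem 4.** *Assume (M) and (2.2). Let $N$ be non-constant, with $E[N\log^+N]<\infty$.*

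*(i) $X_t(f)/\beta(t)$ is tight as $t\to\infty$ if and only if*
$$\rho>\lambda/2\quad\text{and}\quad EN^{\lambda/\rho}<\infty.\tag{F}$$
*If (F) holds and $T_rf/(\beta(r)V)$ converges uniformly, then $X_t(f)/\beta(t)$ converges in $L^1$ to a non-constant limit.*

*(ii) Suppose (F) fails, and let $b_t>0$ be arbitrary. Then $X_t(f)/b_t$ converges in law to a limit other than $0$ if and only if*
$$b_t^{-1}\sum_{j\le e^{\lambda t}}Y_j$$
*does. In that case the second limit $\mathcal S$ is non-degenerate and strictly $\alpha$-stable for some $\alpha$. The first limit is $(W/\lambda)^{1/\alpha}\mathcal S$, with $\mathcal S$ independent of $W$.*

**Corollary 5.** *In Theorem 4, let $f$ be an eigenfunction: $T_rf=e^{\rho r}f$.*

*(a) The martingale $e^{-\rho t}X_t(f)$ converges in $L^1$ if (F) holds, and is not tight otherwise.*

*(b) Let $p=\lambda/\rho\in(1,2)$. If $E[N^p;N\le y]$ is slowly varying and unbounded, then $X_t(f)$, suitably normalised, has a mixed $p$-stable limit.*

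*(c) If $P(N>y)$ is regularly varying with index $-1$, then $X_t(f)$, suitably normalised, has a mixed Cauchy limit.*

Part (b) applies to $P(N=2^j)\propto2^{-pj}$, $j\ge1$, which belongs to no domain of attraction.

## 3. Proof of Theorem 1

### 3.1 Preliminaries

For $c>0$ we have $\Phi(cy)\le\max(c,c^2)\Phi(y)$, and likewise for $G$. Since $\Phi''\le2$ and $|\Phi'|\le2$, for real $y,y'$ we have
$$\Phi(y+y')\le\Phi(y)+\Phi'(y)y'+4\Phi(y').$$

Let $\mathcal G_j$ be generated by the first $j$ lives in the enumeration. The birth time and type of the $j$th individual are $\mathcal G_{j-1}$-measurable. So for centred real $\chi(s)$, the terms $\chi_u(S_u)$ are martingale differences.

Assumption (E) gives
$$\nu_{x_0}(U1_{[j,j+1)})\le Ce^{\lambda j},\qquad \lim_{L\to\infty}\sup_je^{-\lambda j}\nu_{x_0}(U1_{U>L}1_{[j,j+1)})=0.\tag{3.1}$$
We obtain an inequality of von Bahr–Esseen type:
$$\mathbb E\Phi\Big(\sum_u\chi_u(S_u)\Big)\le4\int E_y\Phi(\chi(s))\,\nu_{x_0}(ds,dy)\le C\sum_je^{\lambda j}G\Big(\sup_{j\le s<j+1}\|\chi(s)\|\Big).\tag{3.2}$$
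If the middle term is finite, the series converges in $L^1$. To see this, apply the inequality to blocks of terms and use Jensen's inequality. Complex variables are handled through their real and imaginary parts.

For $1<p<2$ and $j\ge0$,
$$\int_0^\infty e^{\lambda s}G\big((1+s)^je^{-\lambda s/p}\big)ds<\infty\iff E[N^p\log^{pj}(2+N)]<\infty.\tag{3.3}$$
Indeed, fix a large value of $N$ and let $s_N$ solve $N(1+s)^je^{-\lambda s/p}=1$. The integral of $e^{\lambda s}\Phi(N(1+s)^je^{-\lambda s/p})$ is then comparable to $e^{\lambda s_N}\asymp N^p\log^{pj}N$. For $p=1$ and $j=0$, the same computation gives the condition $E[N\log^+N]<\infty$. For $p=2$ the integral always diverges.

Finally, $|e_*|\le2\Phi$, and $e_*(y+y')-e_*(y)-e_*(y')=(e^{iy}-1)(e^{iy'}-1)$. Cauchy–Schwarz gives, for real random variables $A,A'$,
$$|Ee_*(A+A')-Ee_*(A)|\le2E\Phi(A')+4\big(E\Phi(A)\,E\Phi(A')\big)^{1/2}.\tag{3.4}$$

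### 3.2 Part (a)

By (3.1), it suffices to consider $t_n\to\infty$ and real $g_n\in\mathcal C_{t_n}$ with $|g_n|\le1$. Put
$$F_n(s,x)=e^{-\lambda t_n}\nu_x\big(g_n(s+\cdot,\cdot)\big),\qquad c_n=e^{-\lambda t_n}I(g_n).$$
The $c_n$ are bounded. By (E), we have $h\le CV$, $|F_n(s,x)|\le Ce^{-\lambda s}V(x)$, and $F_n(s,x)-c_ne^{-\lambda s}h(x)\to0$ pointwise. Define
$$\Delta_n(s)=e^{-\lambda t_n}g_n(s,x)+\int F_n(s+\tau,y)\,\xi(d\tau,dy)-F_n(s,x),$$
$$A^0=\int e^{-\lambda\tau}h(y)\,\xi(d\tau,dy)-h(x).$$
The branching property shows that $\Delta_n(s)$ is centred. Also $|\Delta_n(s)|\le Ce^{-\lambda s}R_\lambda$, and $\Delta_n(s)-c_ne^{-\lambda s}A^0\to0$ by dominated convergence. The choice $g_n=1_{[t_n,t_n+1)}$ shows that $A^0$ is centred.

By (L) and (3.2), the series
$$W=h(x_0)+\sum_ue^{-\lambda S_u}A^0_u$$
converges in $L^1$. Telescoping over the finitely many individuals born before $t_n+1$ gives
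$$e^{-\lambda t_n}\sum_ug_n(S_u,x_u)=F_n(0,x_0)+\sum_u\Delta_{n,u}(S_u).$$
Subtract $c_nW$ and apply the first inequality of (3.2). The integrand tends to zero and is dominated by $CU(y)G(e^{-\lambda s})$, which is integrable by (L). This proves the convergence. Taking $g_n=1_{[t_n,t_n+1)}$ shows that $W\ge0$.

### 3.3 Part (b)

The numbers $I(\psi_n)$ are bounded, so we may assume that they converge to some $\psi_\infty$. By (a), there are $\varepsilon_j\to0$ with
$$\mathbb E\Big|\sum_u\psi_n(S_u,x_u)-WI(\psi_n)\Big|\le\sum_j\varepsilon_j\gamma_n(j)\to0.$$
We have $|\psi_n|\le2$, and $\psi_n\to0$ uniformly on each set $\{U\le L\}$. Hence (3.1) gives $\mathbb E\sum_u|\psi_n(S_u,x_u)|^2\to0$.

The remaining argument is a form of the principle of conditioning [13]. Let $Y_{n,j}$ be the $j$th term of $\Sigma_n$, and put
$$p_{n,j}=\prod_{l\le j}\mathbb E[e^{iY_{n,l}}\mid\mathcal G_{l-1}].$$
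The factors are $1+\psi_n(S_u,x_u)$, so $p_{n,\infty}\to p:=e^{W\psi_\infty}$ in probability.

Fix $\delta\in(0,1)$. Since $|p_{n,j}|$ is predictable and non-increasing in $j$, the time $\sigma=\sup\{j:|p_{n,j}|\ge\delta\}$ is a stopping time. Therefore
$$L_{n,j}=\exp\Big(i\sum_{l\le j\wedge\sigma}Y_{n,l}\Big)\Big/p_{n,j\wedge\sigma}$$
is a martingale bounded by $1/\delta$.

For fixed $l$, we have $\mathbb E|e^{iY_{n,l}}-1|^2=2\operatorname{Re}(1-\mathbb Ee^{iY_{n,l}})\to0$. So $L_{n,j}\to1$ in probability for fixed $j$. Consequently $\mathbb E[FL_{n,\infty}]\to\mathbb EF$ for bounded $\mathcal G_j$-measurable $F$. By $L^1$ approximation, this holds for every bounded $F$.

Take $F=1_B\,p\,1_{|p|>2\delta}$. Then $FL_{n,\infty}-1_Be^{i\Sigma_n}1_{|p|>2\delta}\to0$ in probability. Since $p\ne0$, letting $\delta\to0$ finishes the proof. ∎

## 4. Proof of Theorem 2

We use two standard facts about regular variation [4, Theorems 1.5.2 and 1.5.6]. First, $G(cv)/G(v)\to c^\alpha$ as $v\to0$, locally uniformly in $c>0$. Second, Potter's bound states that for each $\delta>0$,
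$$G(cv)/G(v)\le C_\delta\max(c^{\alpha-\delta},c^{\alpha+\delta})\qquad(v\le1,\ cv\le1).$$

### 4.1 Decomposition

We decompose $Z_t$ into centred increments, in the spirit of [17] and [11]. We have $E_x|A|\le CU(x)\|A\|$, so $M$ is finite. As in §3.2, $D(t)$ is centred and
$$Z_t=M(t,x_0)+\sum_uD_u(t-S_u).$$
The remainder bound in (S2) also holds for $t<0$, because there $M=0$ and $\operatorname{Re}z>\theta$. By (S1),
$$\|A_{z,l}\|<\infty,\qquad \Big\|D(t)-\sum_{z\in\Lambda}D_z(t)\Big\|\le Ce^{\theta t}\quad(t\in\mathbb T).\tag{4.1}$$

An exponential polynomial with exponents in $\{\operatorname{Re}z>\theta\}$ that is $O(e^{\theta t})$ at $+\infty$ has zero coefficients. Taking expectations in (4.1) therefore shows that every $A_{z,l}$ is centred. The same fact shows that the terms in (S2) are closed under conjugation, so $\chi(r)$ and $A(r)$ are real.

Define
$$H_+(t)=\sum_{z\in\Lambda_+}\Big(M_z(t,x_0)+\sum_uD_{z,u}(t-S_u)\Big).$$
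This is an exponential polynomial in $t$. Its coefficients are built from the series $\sum_uS_u^je^{-zS_u}A_{z,l,u}$. These converge in $L^1$ by (3.2), because $\alpha\operatorname{Re}z>\lambda$. We have
$$Z_t-H_+(t)=\sum_{z\in\Lambda_0}M_z(t,x_0)+O(e^{\theta t})+\sum_u\chi_u(t-S_u),\tag{4.2}$$
with a deterministic error term. By (4.1), for some $\varepsilon\in(0,\lambda/\alpha)$,
$$\Big\|\chi(r)-1_{r\ge0}\sum_{z\in\Lambda_0}D_z(r)\Big\|\le Ce^{\lambda r/\alpha-\varepsilon|r|}\qquad(r\in\mathbb T).\tag{4.3}$$

For centred $A$ we have $|E_xe^{iA}-1|\le2U(x)G(\|A\|)$. Thus the same estimates will verify the hypotheses of Theorem 1(b) and, through (3.2), give the $L^1$ bound.

### 4.2 The non-critical case

Here $b_t=e^{(\lambda/\alpha+o(1))t}$. So the deterministic term in (4.2) is $o(b_t)$, and $\sup_{r\le t}\|\chi(r)\|/b_t\to0$. For fixed $w$ and large $t$, Potter's bound and (4.3) give
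$$e^{\lambda(t-r)}G\big(\|w\chi(r)\|/b_t\big)\le Ce^{-\varepsilon|r|}\qquad(r\le t).$$
Hence Theorem 1(b) applies to $w\chi(t-s)/b_t$, along any sequence $t\to\infty$. The corresponding exponent is
$$I(\psi_t)=\int_{r\le t}e^{-\lambda r}\,\frac{E_\pi e_*(w\chi(r)/b_t)}{G(1/b_t)}\,dr.$$
It tends to $\Theta(w)$ by (S3) and dominated convergence.

### 4.3 The critical case

**Step 1: the centring.** Expand $\sum_{z\in\Lambda_0}D_z(t-s)$ into the terms
$$e^{z(t-s)}A_{z,l}\binom ljt^{l-j}(-s)^j.$$
Let $D^\sharp(t,s)$ be the sum of those with $l-j>d-k$. They all have $j<k$, so their series over $u$ converge by (3.2) and (3.3).

Define $H(t)$ by adding to $H_+(t)$ the series $\sum_uD^\sharp_u(t,S_u)$ and the terms of $\sum_{\Lambda_0}M_z(t,x_0)$ of degree greater than $d-k$. Then
$$Z_t-H(t)=\sum_u\chi_{t,u}(S_u)+r_t,\qquad\chi_t(s)=\chi(t-s)-D^\sharp(t,s).$$
The deterministic term $r_t$ is $O(t^{d-k}e^{\lambda t/\alpha})$ if $k\le d$, and $O(e^{\theta t})$ if $k=d+1$.

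**Step 2: the kernel.** Take $t\ge1$. Let $O_t=[0,t]$ if $k=0$, let $O_t=(t,\infty)$ if $k=d+1$, and let $O_t=[0,\infty)$ otherwise.

For $k\in\{0,d+1\}$, we have $(-1)^kK=|t-s|^d1_{O_t}$. For $1\le k\le d$,
$$(-1)^kK(t,s)\asymp t^{d-k}s^{k-1}\min(s,t).$$
To check this, put $y=s/t$. Then
$$\frac{(-1)^kK(t,s)}{t^d}=\begin{cases}k\binom dk y^k\int_0^1(1-v)^{k-1}(1-yv)^{d-k}dv,&y\le1,\\[4pt] \sum_{j<k}\binom{d-k+j}{j}y^j(y-1)^{k-1-j},&y>1.\end{cases}$$
The first line is Taylor's formula. The second follows by expanding and using Vandermonde's identity.

The terms with $l=d$ contribute $e^{\lambda(t-s)/\alpha}K(t,s)A(t-s)$ to $\chi_t(s)$. Estimating the terms with $l<d$ and using (4.3) gives
$$\|e^{-\lambda(t-s)/\alpha}\chi_t(s)-K(t,s)A(t-s)\|\le CK_1(t,s),\tag{4.4}$$
where
$$K_1(t,s)=\begin{cases}(1+|t-s|)^{d-1}1_{O_t}(s)+e^{-\varepsilon|t-s|},&k\in\{0,d+1\},\\ t^{d-k}(1+s)^{k-2}\min(1+s,t),&1\le k\le d.\end{cases}$$

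Put $p_t(s)=|K(t,s)|+K_1(t,s)$. These formulas show that $p_t(s)\asymp p_t(s')$ uniformly for $|s-s'|\le1$. They also show that, for $L\ge1$,
$$K_1+|\partial_sK|\le C|K|/L\quad\text{on }\Gamma_L=\{s\in O_t:\ s\ge L,\ |s-t|\ge L\}.\tag{4.5}$$

Choose $\tilde b_t$ so that
$$\omega_t(s)=e^{\lambda s}G(y_t(s)),\qquad y_t(s)=e^{\lambda(t-s)/\alpha}p_t(s)/\tilde b_t,$$
is a probability density on $s\ge0$. The integral is finite by (3.3) if $k\ge1$, and by exponential decay if $k=0$.

**Step 3: $\sup_sy_t(s)\to0$ and $r_t=o(\tilde b_t)$.**

Suppose $k\le d$, and put $\delta_t=t^{d-k}e^{\lambda t/\alpha}/\tilde b_t$. Then
$$y_t(s)\le C\delta_t(1+s)^ke^{-\lambda s/\alpha},$$
with a matching lower bound for $s\le t/2$. By the definition of $k$, the integral in (3.3) diverges for $p=\alpha$ and $j=k$. Since $\int\omega_t=1$, this forces $\delta_t\to0$. Both claims follow.

Suppose $k=d+1$. Integrating $\omega_t$ over $[t,t+1]$ gives $\tilde b_t\ge e^{(\lambda/\alpha-o(1))t}$. Also $\tilde b_ty_t(s)\le Ce^{(\lambda/\alpha-\varepsilon)t}$ for all $s$. Again both claims follow.

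**Step 4: $\omega_t$ is asymptotically translation invariant.** By Step 3, for fixed $L$ and uniformly in $|s-s'|\le L$,
$$\omega_t(s')/\omega_t(s)=(1+o(1))\big(p_t(s')/p_t(s)\big)^\alpha.\tag{4.6}$$
We make three observations.

- $\omega_t(0)=G(y_t(0))\to0$.
- For $s\in O_t$ with $|s-t|\le L$ and $t$ large, (4.6) gives $\omega_t(s)\ge c\,\omega_t(t)$, with $c$ independent of $L$. Since $\int\omega_t=1$ and $L$ is arbitrary, $\omega_t(t)\to0$.
- Off $O_t$, Potter's bound gives $\omega_t(s)\le Ce^{-\varepsilon|t-s|}\omega_t(t)$.

Together with (4.6), these show that $\int_{\Gamma_L}\omega_t\to1$ for every $L$. Now (4.5) and (4.6) imply, for each fixed $v\ge0$,
$$\int_0^\infty|\omega_t(s+v)-\omega_t(s)|\,ds\to0.$$
Hence the integral against $\omega_t$ of any non-trivial character of $\mathbb T$ tends to zero. So for every uniform limit $F$ of trigonometric polynomials,
$$\int\omega_t(s)F(t-s)\,ds\to\lim_{T\to\infty}\frac1T\int_0^TF(r)\,dr.\tag{4.7}$$

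**Step 5: the limit.** By (4.4), $\|\chi_t(s)\|/\tilde b_t\le Cy_t(s)$. So Theorem 1(b) applies to $w\chi_t/\tilde b_t$, with $\gamma_t(j)=C\omega_t(j)$.

Write $\chi_t(s)/\tilde b_t=y_t(s)B_t(s)$. Then $\|B_t(s)\|\le C$ everywhere, and
$$\|B_t(s)-(-1)^kA(t-s)\|\le C/L\quad\text{on }\Gamma_L.$$
By (3.4), the maps $A\mapsto E_\pi e_*(vA)/G(v)$ are uniformly equicontinuous on $\|\cdot\|$-bounded sets. The $A(r)$ are linear combinations, with bounded coefficients, of finitely many variables. So the convergence in (S3) is uniform over the variables $\pm wA(r)$. Therefore
$$I(\psi_t)=\int\omega_t(s)\frac{E_\pi e_*(wy_t(s)B_t(s))}{G(y_t(s))}\,ds=\int\omega_t(s)\,\Psi\big((-1)^kwA(t-s)\big)ds+o(1).$$
By Stone–Weierstrass, (4.7) applies to $F(r)=\Psi((-1)^kwA(r))$. Thus $I(\psi_t)\to\Theta(w)$.

Finally, (4.5) and Step 4 give
$$\int e^{\lambda s}G\big(c\,y_t(s)|K(t,s)|/p_t(s)\big)ds\to c^\alpha\qquad(c>0).$$
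Monotonicity now yields $b_t\sim\tilde b_t$.

In both cases, $\Theta(cw)=c^\alpha\Theta(w)$ for $c>0$. Also $e^\Theta$ is a continuous pointwise limit of characteristic functions. Hence it is strictly $\alpha$-stable. ∎

### 4.4 The critical normalisations in the table

Let $\mathbb T=\mathbb R$, $d=0$ and $\alpha<2$. Substitute $y=b_te^{-\lambda(t-s)/\alpha}$ in (2.1). This gives
$$b_t^\alpha=\frac\alpha\lambda e^{\lambda t}\int y^{\alpha-1}G(1/y)\,dy.$$
If $k=1$, the range of integration is $(b_t,\infty)$. If $k=0$, it is $(b_t',b_t)$, where $b_t'=b_te^{-\lambda t/\alpha}\to\infty$. In that case the lower limit may be replaced by $1$, since the added part is $o(b_t'^{\,\alpha})$. Karamata's theorem gives the formulas in the table.

## 5. Verifying the hypotheses

### Proof of Corollary 3

Let the type be the birth position. Take $U=V^2$ and $\varphi(t)=f(\eta_t)1_{0\le t<\zeta}$. Then
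$$\nu_x(ds,dy)=\delta_{(0,x)}+am\,e^{\lambda s}\Pi_s(x,dy)\,ds,$$
so (E) holds with $h=am$. We have $R_0=V(x)+NV(\eta_\zeta)$. Assumption (M), the bound $\Phi(cy)\le c^2\Phi(y)$ for $c\ge1$, and $\Phi(v)\le G(v)$ give
$$\|R_0\|+\sup_t\|\varphi(t)\|<\infty.$$

Given the history up to time $t>0$, the expected number of births in $[t,t+1)$ is $amX_t(1)\int_0^1e^{\lambda s}ds$. With Theorem 1(a), this identifies $W$. So far we have used only (M) and $E[N\log^+N]<\infty$.

Each $A\in\mathcal A$ has the form $NJ+A'$, where $(J,A')$ is square integrable and independent of $N$. Since $EN^2=\infty$, we have $E_\pi\Phi(vA')=O(v^2)=o(G(v))$. By (3.4), $A'$ can be ignored.

The classical stable limit theorem [7, XVII.5] gives $Ee_*(wvN)/G(v)\to c_\alpha(-iw)^\alpha$, with $c_\alpha>0$. Since $G(v|J|)\le(1+J^2)G(v)$, dominated convergence proves (S3), with
$$\Psi(A)=c_\alpha E_\pi(-iJ)^\alpha.$$
For $\chi(r)$, we have $J=f_{r-\zeta}(\eta_\zeta)$. For $(-1)^kA(r)$, we have $J=e^{-\lambda\zeta/\alpha}g_{r-\zeta}(\eta_\zeta)$. Under $P_\pi$, the position $\eta_\zeta$ has law $\pi$ and is independent of $\zeta$, and $Ee^{-\lambda\zeta}=1/m$. This gives both formulas, with $c=c_\alpha/m$. ∎

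### Non-local branching Markov processes

Allow killing, a bounded branching rate $a(y)$, and an offspring configuration $\mathcal Z$ whose law $P^y$ depends on the place of death. Let $T_t$ be the mean semigroup. Let $N$ have infinite variance and be attracted to an $\alpha$-stable law, $1<\alpha\le2$. Suppose that:

- $e^{-\lambda t}T_t1$ is bounded, and $e^{-\lambda t}T_t(x,\cdot)\to h_0(x)\pi_0$ in total variation for each $x$;
- $\sup_yP^y(\mathcal Z(1)>r)\le CP(N>r)$ for $r\ge0$;
- $E^ye_*(v\mathcal Z(F))/G(v)$ converges as $v\downarrow0$, for each $y$ and each bounded $F$.

*Then Theorem 2 applies to $X_t(f)$ for every bounded $f$ such that $T_tf$ satisfies (S2) with $V=1$.*

Take $U=V=1$. Births at time $s>0$ have intensity $T_s\mathsf M$, where $\mathsf MF(y)=a(y)E^y\mathcal Z(F)$. This gives (E), with $\pi$ proportional to $\pi_0\mathsf M$. The bound $R_0\le1+\mathcal Z(1)$ gives (S1).

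Given the parent's path and time of death, each $A\in\mathcal A$ is a bounded constant plus $\mathcal Z(F)$, with $F$ uniformly bounded. So (3.4) and dominated convergence give (S3).

### CMJ processes

Take one type and $U=V=1$. Suppose $E\xi$ has a density whose Laplace transform $\mathcal L$ satisfies $\mathcal L(\lambda)=1$. *Then (S1) implies (E) and (S2), after a possible increase of $\theta$.*

By analyticity and the Riemann–Lebesgue lemma, we may increase $\theta<\lambda/\alpha$ so that $\mathcal L(z)=1$ has finitely many roots with $\operatorname{Re}z\ge\theta$, all with $\operatorname{Re}z\ge\lambda/\alpha$. The resolvent decomposition [8, Chapter 7, §2] writes the renewal density as the sum of the residues of $e^{zt}/(1-\mathcal L(z))$ at these roots, plus a function in $L^1(e^{-\theta t}dt)$.

The root $\lambda$ is simple and strictly dominant, which gives (E). Convolution with $E\varphi(t)=O(e^{\theta t})$ gives (S2).

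For example, let $\varphi$ be bounded and let $N$ be as in Corollary 3. Suppose the $N$ children are born at one random age, or at i.i.d. ages, independent of $N$. Then each $A\in\mathcal A$ is $NJ$ plus a square integrable variable, with $J$ bounded and independent of $N$. So (S3) follows as before.

## 6. Proof of Theorem 4

We saw in §5 that Theorem 1 applies to the homogeneous model, with $U=V^2$ and $\mathbb EW>0$.

### 6.1 When (F) holds

We have $\|D(t-s)\|/\beta(t)\le Ce^{-\rho s}$. By (3.2) and (3.3) with $p=\lambda/\rho$, the variables $X_t(f)/\beta(t)$ are bounded in $L^1$.

Suppose also that $T_rf/\beta(r)\to g$ uniformly relative to $V$. Put $A=Ne^{-\rho\zeta}g(\eta_\zeta)-g(\eta_0)$. For each $s$,
$$\|D(t-s)/\beta(t)-e^{-\rho s}A\|\to0.$$
In particular $A$ is centred. Dominated convergence in (3.2) gives
$$X_t(f)/\beta(t)\to g(x_0)+\sum_ue^{-\rho S_u}A_u\quad\text{in }L^1.$$

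If the limit were constant, all its martingale differences would vanish. Then (E) would give $A=0$ $P_\pi$-almost surely. This is impossible, because $\pi(|g|)>0$ and $N$ is non-constant and independent of $(\zeta,\eta)$.

### 6.2 When (F) fails

For irregular tails, the mean contribution of very large families can exceed the typical fluctuation. We therefore centre by the mean of a process from which such families have been removed.

Put $\bar\beta=\beta$ if $\rho\ge\lambda/4$, and $\bar\beta(r)=e^{\lambda r/4}$ otherwise. Then $\beta\le C\bar\beta$ and $\bar\beta(r+s)\ge e^{\lambda s/4}\bar\beta(r)$. Define
$$Q(v)=E\min(1,v^2N^2),\qquad q(v)=\int_0^\infty e^{-\lambda r}Q(v\bar\beta(r))\,dr.$$
Both functions are continuous and non-decreasing, and vanish at $0$. Multiplying the argument by $c\ge1$ multiplies them by at most $c^2$. Also $Q(v)\ge c\min(1,v^2)$.

In Steps 1–3, $t\to\infty$ along a sequence, and $v=v_t>0$ is such that $e^{\lambda t}q(v_t)$ is bounded.

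**Step 1: $y_t:=v_t\bar\beta(t)\to0$.** With $\bar\rho=\max(\rho,\lambda/4)$,
$$e^{\lambda t}q(v_t)\ge\int_0^{t/2}e^{\lambda s}Q(cy_te^{-\bar\rho s})\,ds.$$
The integral $\int_0^\infty e^{\lambda s}Q(e^{-\bar\rho s})ds$ diverges. If $\bar\rho\le\lambda/2$, this follows from $Q(v)\ge c\min(1,v^2)$. Otherwise it follows from $Q(v)\ge P(N>1/v)$ and $EN^{\lambda/\rho}=\infty$. Hence $y_t\to0$. By dominated convergence,
$$e^{\lambda t}\int_t^\infty e^{-\lambda r}Q(v_t\bar\beta(r))\,dr\to0.\tag{6.1}$$

**Step 2: a corrected decomposition.** Put
$$\epsilon(r)=E[N;\,Nv\bar\beta(r)>1],\qquad\kappa(r)=\exp\Big(-a\int_0^r\epsilon(s)\,ds\Big).$$
By Step 1 and the $L\log L$ condition,
$$\delta_t:=1-\kappa(t)\le\frac{4a}\lambda E[N\log^+(Ny_t)]\to0.$$
For $0\le r\le t$, define
$$D^\kappa(r)=f(\eta_r)1_{\zeta>r}+N\kappa(r-\zeta)T_{r-\zeta}f(\eta_\zeta)1_{\zeta\le r}-\kappa(r)T_rf(\eta_0).$$
Telescoping gives
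$$X_t(f)=\kappa(t)T_tf(x_0)+\sum_{S_u\le t}D_u^\kappa(t-S_u).$$
The first term is $o(1/v_t)$ by Step 1.

Let $D'(r)$ be $D^\kappa(r)$ with $N$ replaced by $N1\{Nv\bar\beta(r-\zeta)\le1\}$. The function $n(r)=\kappa(r)e^{\lambda r}$ satisfies $(e^{ar}n)'=a(m-\epsilon)e^{ar}n$. Hence
$$E_xD'(r)=\Big[e^{-ar}+\int_0^rae^{-as}\big(m-\epsilon(r-s)\big)n(r-s)\,ds-n(r)\Big]\Pi_rf(x)=0.$$
For large $t$ and all $r\le t$, we also have
$$E_x(vD'(r))^2\le CV^2(x)Q(v\bar\beta(r)),\qquad P_x\big(D'(r)\ne D^\kappa(r)\big)\le Q(v\bar\beta(r)).$$
Therefore
$$|E_xe^{iwvD^\kappa(r)}-1|\le C_wV^2(x)Q(v\bar\beta(r)).$$

Apply Theorem 1(b) with $\gamma_t(j)=C_we^{\lambda j}Q(v\bar\beta(t-j))1_{j\le t}$. The sum over $j$ is $O(e^{\lambda t}q(v_t))$, and each term tends to zero by Step 1. We obtain
$$\mathbb Ee^{iwv_tX_t(f)}=\mathbb Ee^{W\tilde\Omega_t(w)/\lambda}+o(1),\qquad \tilde\Omega_t(w)=\lambda\int_0^te^{\lambda(t-r)}E_\pi[e^{iwv_tD^\kappa(r)}-1]\,dr.\tag{6.2}$$

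**Step 3: bounds on the exponents.** Put
$$\Sigma_t=v_t\sum_{j\le e^{\lambda t}}Y_j,\qquad \Omega_t(w)=e^{\lambda t}(Ee^{iwv_tY}-1).$$
Under $P_\pi$ and given $N$, the variable $D(r)$ has mean zero, because $\pi(f)=0$. Its conditional second moment is at most $C\bar\beta(r)^2(1+N)^2$. Hence
$$|E_\pi e^{iwvD(r)}-1|\le CQ(|w|v\bar\beta(r)),\qquad|\Omega_t(w)|\le Ce^{\lambda t}q(|w|v_t).\tag{6.3}$$
In particular,
$$Ee^{iw\Sigma_t}=e^{\Omega_t(w)}+o(1).\tag{6.4}$$

We also claim that
$$-\int_0^1\operatorname{Re}\tilde\Omega_t(w)\,dw\ge ce^{\lambda t}q(v_t)-o(1),\quad\text{and the same holds for }\Omega_t.\tag{6.5}$$

Let $J$ be the coefficient of $N$ in $D^\kappa(r)$. Restrict to $\zeta\le1$, and use (2.2) and the Paley–Zygmund inequality. This gives $r_0$ such that $P_\pi(|J|\ge c\beta(r))\ge c$ for $r_0\le r\le t$ and large $t$.

Let $n_0$ be the least possible value of $N$. Let $D''$ be $D^\kappa(r)$ with $N$ replaced by $n_0$. By independence,
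$$P(N=n_0)\,E_\pi\min(1,(vD'')^2)\le E_\pi\min(1,(vD^\kappa(r))^2).$$
Now $D^\kappa(r)-D''=(N-n_0)J$. Also $N-n_0\ge N/(n_0+1)$ on the event $N>n_0$, which has positive probability. It follows that
$$E_\pi\min(1,(vD^\kappa(r))^2)\ge cQ(v\beta(r)).$$

Next, for $t\ge r_0+1$,
$$\int_{r_0}^te^{-\lambda r}Q(v\beta(r))\,dr\ge c\int_0^te^{-\lambda r}Q(v\bar\beta(r))\,dr.$$
If $\bar\beta=\beta$, this follows by monotonicity. Otherwise the right side is at most $CQ(v)$ and the left side is at least $cQ(v)$.

Combine these bounds with (6.1) and $\int_0^1(1-\cos wy)\,dw\ge c\min(1,y^2)$. This proves (6.5) for $\tilde\Omega_t$. The same argument with $\kappa\equiv1$ proves it for $\Omega_t$.

**Step 4: tightness determines the scale.** Now let $v_t>0$ be arbitrary. We claim that tightness of either $v_tX_t(f)$ or $\Sigma_t$ implies
$$\lim_{\delta\downarrow0}\limsup_{t\to\infty}e^{\lambda t}q(\delta v_t)=0.\tag{6.6}$$

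Suppose not. By continuity of $q$, there are a sequence $t\to\infty$ and numbers $v_t'=o(v_t)$ for which $e^{\lambda t}q(v'_t)$ equals a positive constant. Apply Steps 1–3 to $v'_t$.

Under this normalisation, the tight family tends to zero in probability. By (6.2) or (6.4), the real part of the corresponding exponent tends to zero for every $w$. The exponents are bounded on $[0,1]$, so this contradicts (6.5).

Condition (6.6) makes $e^{\lambda t}q(v_t)$ bounded for large $t$. Then Step 1 gives $v_t\beta(t)\to0$. So $X_t(f)/\beta(t)$ is not tight, which completes the proof of (i).

**Step 5: the exponents agree.** Assume (6.6). The argument for (6.3), applied to $D^\kappa-D$, gives
$$|E_\pi e^{iwv(D^\kappa(r)-D(r))}-1|\le C_wQ(\delta_tv\bar\beta(r)).$$
As in (3.4), real random variables satisfy
$$|Ee^{i(A+A')}-Ee^{iA}|\le|Ee^{iA'}-1|+2\big(|Ee^{iA}-1|\,|Ee^{iA'}-1|\big)^{1/2}.\tag{6.7}$$
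With (6.1) and Cauchy–Schwarz, this yields
$$|\tilde\Omega_t(w)-\Omega_t(w)|\le C_we^{\lambda t}\Big(q(\delta_tv_t)+\sqrt{q(v_t)q(\delta_tv_t)}\Big)+o(1)\to0.$$
Therefore
$$\mathbb Ee^{iwv_tX_t(f)}=\mathbb Ee^{W\Omega_t(w)/\lambda}+o(1).\tag{6.8}$$

**Step 6: the equivalence.** Set $v_t=1/b_t$, and suppose that either family converges in law to a limit other than $0$. Then (6.4), (6.6) and (6.8) hold. By (6.3),
$$\liminf_te^{\lambda t}q(v_t)>0,\tag{6.9}$$
since otherwise the limit would be $0$.

*Suppose $\Sigma_t$ converges to $\mathcal S$.* Then $\Omega_t$ converges to the characteristic exponent $\Omega$ of $\mathcal S$ [7, XVII.1]. By (6.5) and (6.9), $\mathcal S$ is non-degenerate. A non-degenerate limit of normalised, uncentred i.i.d. sums is strictly stable. Now (6.8) gives the stated limit for $v_tX_t(f)$.

*Suppose $v_tX_t(f)$ converges.* The map $z\mapsto\mathbb Ee^{Wz/\lambda}$ is continuously differentiable on $\{\operatorname{Re}z\le0\}$, with non-zero derivative at $0$. So it is bi-Lipschitz on a small half-disc. By (6.3), (6.6) and (6.8), there is $w_0>0$ such that $\Omega_t(w)$ converges to some $\Omega(w)$ for $|w|\le w_0$.

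We have $\Omega(w)\to0$ as $w\to0$. By (6.9), and (6.5) applied to $\delta v_t$, the function $\Omega$ does not vanish identically on any interval $(0,\delta)$.

It remains to extend the convergence to all $w$. Put $c_t=v_{t+1}/v_t$. By (6.6) and (6.9), $c_t$ is eventually bounded away from $0$ and $\infty$. By (6.3), (6.6) and (6.7), we have $\Omega_t(w_t)-\Omega_t(w)\to0$ whenever $w_t\to w$.

Since $\Omega_{t+1}(w)=e^\lambda\Omega_t(c_tw)$, every limit point $c$ of $c_t$ satisfies
$$\Omega(w)=e^\lambda\Omega(cw)\quad\text{for small }w.$$
If $c\ge1$, iteration towards $0$ would make $\Omega$ vanish near $0$. So would the existence of two distinct limit points. Hence $c_t\to c<1$.

Given any $w$, choose $n$ with $c^n|w|<w_0$. Then
$$\Omega_{t+n}(w)=e^{\lambda n}\Omega_t(wv_{t+n}/v_t)\to e^{\lambda n}\Omega(c^nw).$$
So $\Omega_t$ converges everywhere, to a function continuous at $0$. By (6.4), $\Sigma_t$ converges in law, and the limit is not $0$. ∎

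### 6.3 Proof of Corollary 5

Part (a) is Theorem 4(i). In (b) and (c), condition (F) fails, so it suffices to study sums of copies of $Y$. Write
$$Y=NJ+Y',\qquad J=1_{\zeta\le\tau}e^{\rho(\tau-\zeta)}f(\eta_\zeta).$$
Both $J$ and $Y'$ are centred and independent of $N$.

(b) Given $\zeta\le\tau$, the variable $e^{\rho(\tau-\zeta)}$ is Pareto with index $p$ and is independent of $\eta_\zeta$. So $y^pP(\pm J>y)$ increases to $c_\pm=P(\zeta\le\tau)\pi(f_\pm^p)$. Similarly, $P(|Y'|>y)=O(y^{-p})$.

Put $\ell(y)=E[N^p;N\le y]$. Slow variation gives $y^pP(N>y)=o(\ell(y))$ [7, VIII.9]. Split according to whether $N\le y/L$. Letting $y\to\infty$ and then $L\to\infty$ gives
$$P(\pm NJ>y)=(c_\pm+o(1))\,y^{-p}\ell(y).$$
Since $\ell\to\infty$, the variable $Y$ has the same tail asymptotics. As $Y$ is centred, its normalised sums converge to a strictly $p$-stable law.

(c) Both $J$ and $Y'$ have a finite moment of some order $p\in(1,2)$. Choose $b_t$ with $e^{\lambda t}P(N>b_t)\to1$. The sum of $\lfloor e^{\lambda t}\rfloor$ copies of $Y'$ is $O(e^{\lambda t/p})=o(b_t)$ in probability.

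Since $Ee^{iyJ}-1=O(\min(1,|y|^p))$, Karamata's theorem gives
$$e^{\lambda t}\big(Ee^{iwNJ/b_t}-1\big)\to\int_0^\infty(Ee^{iwyJ}-1)\,y^{-2}dy.$$
The right side is positively homogeneous of degree one in $w$, and has negative real part for $w\ne0$. It is therefore the exponent of a Cauchy law, possibly shifted. ∎

## 7. Scope

The limit theorems concern a single time, and functional convergence is not claimed. The converse is proved for homogeneous branching only. In the finite variance case, Theorem 2 overlaps with [6, 11, 16], which allow weaker remainder terms in the mean expansion.
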